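# A case-free proof of the Bravi–Cupit-Foutou theorem on multicones over flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravi and Cupit-Foutou proved that, for a free saturated weight monoid, the equivariant deformations of the affine multicone over a flag variety form an affine space and come from a wonderful variety. We prove this by solving one equation, $\mathfrak g x=\mathfrak b^-x$, order by order. The proof uses Kostant's theorem in degrees one and two. It uses no classification, not even that of root systems.

## 1. Statement and context

Let $G$ be a simply connected complex semisimple group. Fix opposite Borel subgroups $B,B^-$, with maximal torus $T=B\cap B^-$, adjoint torus $T_{\rm ad}$, simple roots $S$ and dominant weights $\Lambda^+$. Let $\lambda_1,\dots,\lambda_s$ be linearly independent dominant weights generating a monoid $\Gamma$ that is *saturated*: $\mathbb Z\Gamma\cap\Lambda^+=\Gamma$. Let $v_i$ be a highest weight vector of $V_i=V(\lambda_i)$, and put
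$$V=\bigoplus V_i,\qquad v=\sum v_i,\qquad \mathbb P=\prod\mathbb P(V_i).$$
The orbit of $[v]\in\mathbb P$ is a flag variety $G/P$, and $X_0=\overline{Gv}$ is its affine multicone.

The invariant Hilbert scheme parametrises the closed $G$-subschemes of $V$ whose coordinate ring is $\bigoplus_{\lambda\in\Gamma}V(\lambda)^*$ as a $G$-module. Let $\mathrm{Hilb}_0$ be its open subscheme of spherical subvarieties with nonzero projection to every $V_i$.

A vector of weight $\lambda_i-\gamma$ in $V_i$ is said to have *degree* $\gamma$. This grading defines actions of $T_{\rm ad}$ on $V$ and on $\mathrm{Hilb}_0$. Let $\Sigma$ be the set of degrees occurring in
$$\mathcal T=(V/\mathfrak gv)^{G_v}.$$

A smooth complete $G$-variety is *wonderful of rank $r$* if it has an open orbit whose complement consists of $r$ smooth prime divisors with normal crossings and nonempty intersection, and points lying on the same divisors lie in the same orbit. We take its *spherical roots* to be the negatives of the weights of the normal space to the closed orbit at the $B$-fixed point. This matches the indexing of coordinate rings by $V(\lambda)^*$. The weights at the $B^-$-fixed point are obtained from these by applying $-w_0$.

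**Theorem.**

1. *The tangent space of $\mathrm{Hilb}_0$ at $X_0$ is $\mathcal T$. It is multiplicity free, and $\Sigma$ is linearly independent.*
2. *There is a polynomial map $x:\mathbb C^\Sigma\to V$ with $x(0)=v$ such that $t\mapsto X_t=\overline{Gx(t)}$ is a $T_{\rm ad}$-equivariant isomorphism of schemes $\mathbb C^\Sigma\to\mathrm{Hilb}_0$. Each $X_t$ is a deformation of $X_0$: the algebra $\mathbb C[X_t]$ has a $G$-stable filtration with associated graded algebra $\mathbb C[X_0]$.*
3. *The closure $X$ of $G[x(1,\dots,1)]$ in $\mathbb P$ is wonderful of rank $|\Sigma|$, with closed orbit $G/P$ and spherical roots $\Sigma$. In particular, each element of $\Sigma$ is the spherical root of a wonderful variety of rank one.*

**Previous proofs.** The theorem is due to Jansou [J] for $s=1$ and to Bravi and Cupit-Foutou [BC] in general. Their proof tabulates the possible elements of $\Sigma$ using Jansou's classification, and checks Luna's axioms for a spherical system. It then realises the system through a list of primitive cases (see also [BC2]), and concludes with theorems of Pezzini and Knop.

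Cupit-Foutou [C1, C2] replaced the list of primitive cases by a computation of obstruction spaces. That computation still rests on the table of spherical roots. Avdeev and Cupit-Foutou [AC] extended the affine space statement to non-free monoids, using the classification of spherical varieties. For $\Gamma=\Lambda^+$, Zhou [Z] recently constructed the wonderful variety and its polynomial invariant vectors from explicit Lie algebra generators.

**What is new.** Only the proof is new. It never determines $\Sigma$, and it uses neither spherical systems nor any existence or embedding theorem for wonderful varieties, even in rank one. A three-step filtration of $V/\mathfrak gv$ controls both the tangent space and the obstructions.

Several ideas have precedents. Lie algebra cohomology of $V/\mathfrak gv$, Kostant's theorem and the weights of Luna's colours appear in [C1, C2]. The normal form in §5.3 is an infinitesimal version of the local structure theorem [BLV]. The open cell argument in §6 follows De Concini and Procesi [DP].

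**Results quoted.** Besides standard Lie theory, algebraic geometry and Kostant's theorem (recalled below), we use the following foundations of Alexeev and Brion [AB].

- **(H1)** The invariant Hilbert scheme represents its functor of flat families, and $\mathrm{Hilb}_0$ is open in it (Theorem 1.7, Corollary 1.17).
- **(H2)** Its tangent space at $X_0$ is the space of $G$-invariant sections of the normal sheaf (Proposition 1.13). Since $Gv$ is dense in $X_0$, evaluation at $v$ embeds this space in $\mathcal T$.
- **(H3)** Every $T_{\rm ad}$-orbit closure in $\mathrm{Hilb}_0$ contains $X_0$ (Theorem 2.7, with Corollary 1.17).

## 2. Preliminaries

Write $\mathfrak n$ for the nilradical of $\mathfrak b$, $e_\beta,f_\beta$ for root vectors ($\beta>0$), $\omega_\alpha$ for fundamental weights, and $\operatorname{ht}$ for the height, extended linearly.

Let $S^p$ be the set of simple roots orthogonal to $\Gamma$. Let $L$ be the connected semisimple subgroup with simple roots $S^p$, and let $T_0=\bigcap\ker\lambda_i$. Then $G_v$ is generated by $T_0$, $L$ and $\exp\mathfrak n$. Put
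$$E=\mathfrak gv\cong\mathfrak g/\mathfrak g_v,\qquad N=V/E.$$
The space $E$ consists of the degree-zero part of $V$ and one line in each degree $\beta$, where $\beta$ is a positive root that is not a root of $L$.

For a graded $\mathfrak n$-module $M$, let $H^k(M)_\gamma$ be the degree $\gamma$ part of $H^k(\mathfrak n,M)$. Thus a $1$-cochain of degree $\gamma$ sends $e_\beta$ into $M_{\gamma-\beta}$. Vectors with degree in $\mathbb Z\Gamma$ have weight zero for $L$, so complete reducibility gives:

$(*)$ In a graded $L$-module quotient of $V$, a class of degree $\gamma\in\mathbb Z\Gamma$ killed by $\mathfrak n\cap\mathfrak l$ has an $L$-invariant representative of degree $\gamma$.

In particular, $\mathcal T=\bigoplus_{\sigma\in\mathbb Z\Gamma}H^0(N)_\sigma$.

### Cohomology

Kostant's theorem [K] says that the weights of $H^k(\mathfrak n,V(\lambda))$ are the $w(\lambda+\rho)-\rho$, where $w$ has length $k$. We need two instances.

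- **(K1)** The weights of $H^1(\mathfrak n,V(\lambda))$ are $\lambda-(\langle\lambda,\alpha^\vee\rangle+1)\alpha$, for $\alpha\in S$.
- **(K2)** The degrees of $H^2(\mathbb C)$ are the *Serre degrees* $(k+1)\alpha+\alpha'$, where $\alpha\ne\alpha'$ are simple and $k=-\langle\alpha',\alpha^\vee\rangle$. These are never roots.

We also need a form of the vanishing lemma in Demazure's proof of Bott's theorem [D].

- **(K3)** If $Y$ is a finite-dimensional weight module for $\mathfrak p_\alpha=\mathfrak b+\mathbb Cf_\alpha$, with $\alpha\in S$, then $H^*(\mathfrak n,Y)$ has no weight $\nu$ with $\langle\nu,\alpha^\vee\rangle=-1$.

Indeed, the cohomology of the nilradical of $\mathfrak p_\alpha$ with coefficients in $Y$ is a finite-dimensional $\mathfrak{sl}_2$-module. On it, $e_\alpha$ is bijective from weight $-1$ to weight $1$. The Hochschild–Serre sequence gives (K3).

### The filtration

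Write $\gamma=\sum m_i(\gamma)\lambda_i$ for $\gamma\in\mathbb Z\Gamma$. If $\gamma$ is a nonzero element of $\mathbb NS$, then some $m_i(\gamma)>0$, because $(\gamma,\gamma)>0$.

Fix $i$, and let $S_i$ be the set of simple roots orthogonal to every $\lambda_j$ with $j\neq i$. Then $S_i\supsetneq S^p$. Otherwise $n\sum_{j\ne i}\lambda_j-\lambda_i$ would be dominant for large $n$, contradicting saturation. The sets $S_i\setminus S^p$ are pairwise disjoint.

The following notation depends on $i$.

- $\mathfrak k$ is the semisimple subalgebra with simple roots $S_i$.
- $\mathfrak n=\mathfrak n_i\oplus\mathfrak m$, where $\mathfrak n_i=\mathfrak n\cap\mathfrak k$ and $\mathfrak m$ is the nilradical of $\mathfrak k+\mathfrak b$. The opposite nilradical is $\mathfrak m^-$.
- $W$ is the simple $\mathfrak k$-module generated by $v_i$. It is the part of $V_i$ with degrees in $\mathbb NS_i$, and $\mathfrak mW=0$.
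- $\mu\ne0$ is the highest $\mathfrak k$-weight of $W$, that is, the orthogonal projection of $\lambda_i$ to $\mathbb QS_i$.

The degrees of $W$ have height at most $2\operatorname{ht}\mu$, with equality for the lowest weight vector. An element $\gamma\in\mathbb Z\Gamma$ projects to $m_i(\gamma)\mu$, so
$$\gamma=m_i(\gamma)\mu\qquad\text{for }\gamma\in\mathbb Z\Gamma\cap\mathbb NS_i.\tag{1}$$

Let $\bar v$ be the image of $v$ in $\bar V=V/V_i$. Then $\mathfrak k\bar v=0$, while $f\mapsto f\bar v$ is injective on $\mathfrak m^-$. Hence $E\cap V_i=\mathfrak kv_i$, and we have $\mathfrak n$-submodules
$$N^1=W/\mathfrak kv_i\ \subset\ N^2=V_i/\mathfrak kv_i\ \subset\ N.$$
Their key property is the following.

- **(F)** The quotients $N^2/N^1=V_i/W$ and $N/N^2=\bar V/\mathfrak g\bar v$ are $\mathfrak k$-modules. Let $\gamma\in\mathbb Z\Gamma$ and $m=m_i(\gamma)$. Vectors and cochains of degree $\gamma$ in these modules have $\mathfrak k$-weights $(1-m)\mu$ and $-m\mu$, respectively.

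## 3. The tangent weights

**Lemma 1.** *Let $\sigma\in\Sigma$ and $m=m_i(\sigma)>0$. Every class in $\mathcal T_\sigma$ has a representative $w\in V_i$ of degree $\sigma$ with $\mathfrak nw\subset\mathfrak kv_i$. Moreover:*

*(I) If $\sigma\in\mathbb NS_i$, then $\sigma$ is $\mu$ or $2\mu$, and it is the only element of $\Sigma$ with $m_i>0$. If $\sigma=2\mu$, then $\dim\mathcal T_\sigma=1$.*

*(II) Otherwise $W=\mathfrak kv_i$ and $\dim\mathcal T_\sigma=1$. In this case $\sigma$ is a root of the form $\theta+\alpha$, where $\alpha\in S\setminus S_i$, $\theta\in\mathbb NS_i$ and $\operatorname{ht}\theta=2\operatorname{ht}\mu$.*

*Proof.* The image of the class in $N/N^2$ is killed by $\mathfrak n_i$ and has the non-dominant weight $-m\mu$, so it vanishes. This gives $w$. Assume from now on that its class is nonzero.

(II) The degrees force $\mathfrak n_iw=0$. Thus $(1-m)\mu$ is dominant, so $m=1$ and $\mathfrak kw=0$. Now $\mathfrak mw$ is a nonzero $\mathfrak k$-submodule of $W$ contained in $\mathfrak kv_i$. Hence $W=\mathfrak kv_i\subset E$.

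Choose a simple root $\alpha$ with $e_\alpha w\ne0$. Then $\theta=\sigma-\alpha$ lies in $\mathbb NS_i$, so $\alpha\notin S_i$ and $\sigma$ determines $\alpha$. The vector $e_\alpha w$ is killed by every $f_\delta$ with $\delta\in S_i$, so it spans the lowest weight line of $W$. This gives $\dim\mathcal T_\sigma=1$ and the height of $\theta$.

Since $W\subset E$, the degree $\theta$ is a root. Since $|\mu-\theta|=|\mu|$, we have $(\alpha,\theta)=(\mu-\theta,\theta)=-|\theta|^2/2<0$. So $\theta+\alpha$ is a root.

(I) By (1), $\sigma=m\mu$. The weight $(1-m)\mu$ occurs in $W$, so $m\le2$. If $m=2$, then $w$ has weight $-\mu$, which is antidominant of length $|\mu|$. Thus $w$ is a lowest weight vector, and
$$W=U(\mathfrak n_i)w=\mathbb Cw+\mathfrak kv_i.$$
In this case $N^1$ is a line of degree $2\mu$, so $\dim\mathcal T_\sigma=1$ and $\mu\notin\Sigma$. For either value of $m$ we have $W\ne\mathfrak kv_i$, which excludes elements of type (II) for this $i$. ∎

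**Lemma 2.** *No simple root lies in $\Sigma$. If $\sigma\in\Sigma$ is a multiple of a simple root or a Serre degree, then $\sigma=\alpha+\alpha'$ for simple roots $\alpha,\alpha'$, and one of the following holds:*

- *$\alpha=\alpha'$, and $\alpha^\vee$ is even on $\Gamma$;*
- *$\alpha\perp\alpha'$, and $\alpha^\vee=\alpha'^\vee$ on $\Gamma$.*

*In both cases $\dim\mathcal T_\sigma=1$, and $\{\alpha,\alpha'\}=S_i\setminus S^p$ for some $i$.*

We call these elements of $\Sigma$ *exceptional*.

*Proof.* Choose $i$ with $m=m_i(\sigma)>0$. None of the degrees in question is a root of height at least two, so we are in case (I). Thus $\sigma=m\mu$ with $m\le2$, and $w\in W\setminus\mathfrak kv_i$.

If $\sigma=k\alpha$, we may take $w=f_\alpha^kv_i$, and $k\ge2$. The nonzero vector $e_\alpha w\in E$ has degree $(k-1)\alpha$, so $k=2$. Then $\langle\lambda_i,\alpha^\vee\rangle=4/m$ is even.

Let $\sigma=(k+1)\alpha+\alpha'$ be a Serre degree. If $k=0$, both coroots take the value $2/m$ on $\lambda_i$. If $k\geq1$, then
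$$0\le m\langle\lambda_i,\alpha'^\vee\rangle=\langle\sigma,\alpha'^\vee\rangle\le 1-k,$$
so $k=1$ and $f_{\alpha'}v_i=0$. The Serre relation then gives $w\in\mathbb Cf_{\alpha'}f_\alpha^2v_i$. Also $e_{\alpha'}w\in E_{2\alpha}=0$. This is impossible, since $\ker e_{\alpha'}\cap\operatorname{im}f_{\alpha'}=0$.

In the two surviving cases, $W_\sigma=\mathbb Cf_\alpha f_{\alpha'}v_i$, and $\alpha,\alpha'$ are orthogonal to all $\lambda_j$ with $j\neq i$. Finally, $S_i\setminus S^p=\{\delta\in S_i:(\sigma,\delta)>0\}=\{\alpha,\alpha'\}$. ∎

**Lemma 3.** *The set $\Sigma$ is linearly independent.*

*Proof.* Since $\Sigma$ lies in an open half-space, it suffices to show that $(\sigma,\tau)\le0$ for distinct $\sigma,\tau\in\Sigma$. If one of them lies in some $\mathbb NS_i$, then $(\sigma,\tau)=m_i(\sigma)m_i(\tau)|\mu|^2\le0$ by (I).

Otherwise both are roots. Suppose $(\sigma,\tau)>0$. Then we may assume that $\sigma-\tau$ is a positive root. Write $\sigma=\theta+\alpha$ as in (II). Since $\tau\notin\mathbb NS_i$, we have $\sigma-\tau\in\mathbb NS_i$, so $\sigma-\tau=k\mu$ for an integer $k\ge1$. The inequality
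$$2\le\operatorname{ht}\tau=(2-k)\operatorname{ht}\mu+1$$
forces $k=1$. So $\mu$ is a root, and $-\mu$ is a weight of $W\subset E$. Its degree $2\mu$ is not a root, a contradiction. ∎

## 4. The equation and a reduction

Let $R=\mathbb C[t_\sigma:\sigma\in\Sigma]$, with maximal ideal $(t)$ at the origin. By Lemma 3, its monomials can be written $t^\gamma$ with $\gamma\in\mathbb N\Sigma$. Let $A$ be a quotient of $R$ by a monomial ideal contained in $(t)^2$. A *solution over $A$* is an element $x=\sum t^\gamma x_\gamma$ of $V\otimes A$ such that:

- each $x_\gamma$ is $L$-invariant of degree $\gamma$;
- $x_0=v$, and the classes of the $x_\sigma$, for $\sigma\in\Sigma$, form a basis of $\mathcal T$;
- $\mathfrak gx\subset A\cdot\mathfrak b^-x$.

**Proposition.** *There is a solution over $R$. In particular, $\mathcal T$ is multiplicity free.*

Call $\Gamma$ *basic* if its generators involve pairwise disjoint sets of fundamental weights, and each $\lambda_i$ is either $\omega_\alpha$, or $\omega_\alpha+\omega_{\alpha'}$ with $\alpha+\alpha'\in\Sigma$ exceptional. In the second case (1) gives $\alpha+\alpha'=2\mu$. So for basic $\Gamma$,
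$$2\mu\notin\Sigma\ \Longrightarrow\ \lambda_i\text{ is a fundamental weight}.\tag{2}$$

**Lemma 4.** *It suffices to prove the Proposition for basic monoids.*

*Proof.* Let $\tilde\Gamma$ be generated by the weights $\omega_\alpha+\omega_{\alpha'}$ for exceptional $\alpha+\alpha'\in\Sigma$, and by $\omega_\alpha$ for the remaining $\alpha\notin S^p$. By Lemma 2, these generators involve disjoint sets of fundamental weights, and $\Gamma\subset\tilde\Gamma$. The monoid $\tilde\Gamma$ is free and saturated, with the same $S^p$. We mark its objects with tildes.

Cartan products give a polynomial map $p:\tilde V\to V$, equivariant for $G$ and $T_{\rm ad}$, with $p(\tilde v)=v$. Its differential at $\tilde v$ maps $\tilde E$ onto $E$, and the kernel of this restriction is a trivial module in degree zero. For $\sigma\in\Sigma$ we obtain a commutative square
$$\begin{array}{ccc}\tilde{\mathcal T}_\sigma&\hookrightarrow&H^1(\tilde E)_\sigma\\ \downarrow&&\downarrow\\ \mathcal T_\sigma&\hookrightarrow&H^1(E)_\sigma.\end{array}$$
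The rows are connecting maps, injective because $\sigma\neq0$. The right arrow is injective because $\sigma$ is not simple, so that $H^1(\mathbb C)_\sigma=0$. Hence the left arrow is injective.

If $\sigma$ is not exceptional, the top arrow is onto by (K1) and the right arrow is onto by (K2). If $\sigma=\alpha+\alpha'$ is exceptional, then $\dim\mathcal T_\sigma=1$, and $f_\alpha f_{\alpha'}\tilde v$ represents a nonzero element of $\tilde{\mathcal T}_\sigma$. In both cases the left arrow is bijective.

Thus $\Sigma\subset\tilde\Sigma$, and $\tilde\Gamma$ is basic. Take a solution for $\tilde\Gamma$, set the variables outside $\Sigma$ to zero, and apply $p$. By equivariance, the result is a solution for $\Gamma$. ∎

## 5. Solving the equation

Assume that $\Gamma$ is basic.

First, $\dim\mathcal T_\sigma=1$ for all $\sigma\in\Sigma$. By Lemma 1, only the case $\sigma=\mu$ remains, and then $\lambda_i=\omega_\alpha$ by (2). An $L$-invariant representative $w\in W$ is killed by $e_\delta$ for every simple $\delta\neq\alpha$. So it is determined by $e_\alpha w\in E_{\sigma-\alpha}$, and this space has dimension at most one.

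Choosing $L$-invariant representatives $x_\sigma$ gives the solution $v+\sum t_\sigma x_\sigma$ over $R/(t)^2$. We now adjoin the other monomials one at a time, in order of total degree. It suffices to show that each step is possible. Indeed, $V$ has finitely many degrees, so the limit is a polynomial. The equations are homogeneous, so they hold over $R$ once they hold modulo a high power of $(t)$.

### 5.1. The obstruction

Let $x$ be a solution over $A=A'/\mathbb Ct^\gamma$, where $(t)t^\gamma=0$ in $A'$. Here $\gamma$ is a sum of at least two elements of $\Sigma$. Choose a lift $x'=x+t^\gamma x_\gamma$, with $x_\gamma$ an $L$-invariant vector of degree $\gamma$.

Let $\mathfrak c\subset\mathfrak b^-$ be a $T$-stable complement of $\mathfrak g_v$ in $\mathfrak g$. Since $\mathfrak l+\mathfrak t_0$ kills $x'$, we have $\mathfrak b^-x'=\mathfrak cx'$. Consider the Lie algebra
$$\mathfrak h=\{\xi\in\mathfrak g\otimes A':\xi x'\in t^\gamma V\}.$$
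Since $x$ is a solution, evaluation at $t=0$ maps $\mathfrak h$ onto $\mathfrak g_v$. Define $c:\mathfrak g_v\to N$ by
$$c(\xi(0))=[y]\qquad\text{when }\xi x'=t^\gamma y.$$

This is well defined. Lift a basis of $\mathfrak g_v$ to elements $\xi_k\in\mathfrak h$. Any $\xi\in\mathfrak h$ with $\xi(0)=0$ can be written $\sum a_k\xi_k+\phi$, with $a_k\in(t)$ and $\phi\in\mathfrak c\otimes A'$. Then $\xi x'=\phi x'$. Since $\mathfrak c\to V$, $\phi\mapsto\phi v$, is injective, comparing lowest-order terms over $A$ gives $\phi\in t^\gamma\mathfrak c$. So $\xi x'\in t^\gamma E$.

The map $c$ has degree $\gamma$ and vanishes on $\mathfrak l+\mathfrak t_0$. Applying a commutator to $x'$ shows that it is a cocycle. If $c=0$, each $\xi_k$ can be corrected by an element of $t^\gamma\mathfrak c$ so that it kills $x'$, and then $x'$ is a solution.

Adding $y$ to $x_\gamma$ adds the coboundary of $[y]$ to $c$. By $(*)$, **it suffices to show that the class of $c$ in $H^1(N)_\gamma$ vanishes.**

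Note that $H^1(V)_\gamma=0$. Otherwise (K1) gives $\gamma=(\langle\lambda_j,\alpha^\vee\rangle+1)\alpha$ for some $j$ and $\alpha$. As $\gamma\in\mathbb N\Sigma$, Lemma 2 would make both $\langle\lambda_j,\alpha^\vee\rangle+1$ and $\langle\lambda_j,\alpha^\vee\rangle$ even. We therefore have injections
$$H^1(N)_\gamma\hookrightarrow H^2(E)_\gamma,\qquad H^1(N^2)_\gamma\hookrightarrow H^2(\mathfrak kv_i)_\gamma.\tag{3}$$

### 5.2. The case $\langle\gamma,\alpha^\vee\rangle\le1$ for every simple $\alpha$

We show that $H^2(E)_\gamma=0$. Since $(\gamma,\gamma)>0$, some simple root $\alpha$ has $\langle\gamma,\alpha^\vee\rangle=1$. It does not lie in $S^p$.

Filter $E=\mathfrak g/\mathfrak g_v$ so that the successive quotients are its $\alpha$-strings. A complete string of negative roots is a $\mathfrak p_\alpha$-module, so it has no cohomology in degree $\gamma$ by (K3). The same holds for the degree-zero part of $E$. Every remaining degree is a positive root $\beta=\beta_0+j\alpha$, where $j\ge1$ and $\beta_0$ is zero or a root of $L$. Such a root satisfies $(\gamma,\beta)>0$.

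Suppose $H^2(E)_\gamma\ne0$. Filtering the remaining strings by lines, (K2) gives such a $\beta$ and a Serre degree with
$$\gamma=\beta+(k+1)\delta+\delta'.$$
Now $\langle\beta,\delta^\vee\rangle=\langle\gamma,\delta^\vee\rangle-(k+2)\le-(k+1)$, so $\beta+(k+1)\delta=\gamma-\delta'$ is a positive root. Next, $\langle\gamma-\delta',\delta'^\vee\rangle\le-1$, so $\gamma$ is a root. Finally, $(\gamma,\beta)>0$ makes $\gamma-\beta$ a root. But a Serre degree is never a root, a contradiction.

### 5.3. The case $\langle\gamma,\alpha^\vee\rangle\ge2$ for some simple $\alpha$

Let $\lambda_i$ be the generator involving $\omega_\alpha$, and put $m=m_i(\gamma)$. Then either $m\ge2$, or $m=1$ and $\lambda_i=2\omega_\alpha$. In the latter case $\mu=\alpha$.

**Step 1. We may assume that $c(\mathfrak n_i)\subset N^1$.**

*Suppose first that $\mu$ is not proportional to a simple root.* Then $m\ge2$. We claim that $-k\mu$, for $k\ge1$, is never a weight of $H^1(\mathfrak n_i,Y)$ with $Y$ a finite-dimensional $\mathfrak k$-module. Otherwise (K1) gives $\nu+k\mu=n\delta$, with $\nu$ dominant for $\mathfrak k$, $\delta\in S_i$ and $n>0$. Pairing with the other roots of $S_i$ shows that both $\mu$ and $\delta$ are orthogonal to them. So $\mu$ and $\delta$ are proportional, a contradiction.

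By (F), it follows that $H^1(\mathfrak n_i,N/N^1)_\gamma=0$. By $(*)$, a change of $x_\gamma$ achieves our aim.

*Suppose now that $\mu$ is proportional to a simple root.* That root is $\alpha$, and $\mathfrak k=\mathfrak l\oplus\mathfrak{sl}_2(\alpha)$. Choose a graded $\mathfrak k$-stable complement $C$ of $\mathfrak g\bar v$ in $\bar V$.

Transformations $\exp(t^\delta f)$, with $f\in\mathfrak m^-$ an $L$-invariant vector of weight $-\delta$, preserve solutions over both $A$ and $A'$. In nonzero degrees, $\bar V=\mathfrak m^-\bar v\oplus C$. Applying these transformations in order of increasing height, we may therefore assume that the image of $x$ satisfies
$$\bar x\in\bar v+C\otimes A.$$

The relation $e_\alpha x\in A\cdot\mathfrak cx$ can be taken homogeneous. It has no $\mathfrak t$-component, because $\alpha\notin\mathbb N\Sigma$. So it reads
$$(e_\alpha+af_\alpha)x=\psi x,\qquad \psi\in\mathfrak m^-\otimes A,$$
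where $a\in\mathbb Ct^{2\alpha}$ if $2\alpha\in\Sigma$, and $a=0$ otherwise. Projecting to $\bar V$ gives $\psi\bar x\in C\otimes A$. The coefficient $f$ of a lowest-order term of $\psi$ would satisfy $f\bar v\in C$, and hence $f=0$. Thus $\psi=0$.

We can lift $x$ so that $(e_\alpha+af_\alpha)x'=0$. This is clear if $a=0$. Otherwise, by Lemma 2, the coefficients of $x$ lie in the $\mathfrak{sl}_2$-submodule of $V^L$ on which $\alpha^\vee$ has even eigenvalues. In a simple summand with basis $u,f_\alpha u,\dots,f_\alpha^{2n}u$, the equation $(e_\alpha+af_\alpha)\sum z_kf_\alpha^ku=0$ is equivalent to
$$z_{2k+1}=0,\qquad z_{2k}=b_ka^kz_0,$$
for fixed constants $b_k$. Such solutions lift from $A$ to $A'$, and taking the homogeneous component gives $x'$.

For this lift $c(e_\alpha)=0$. Since $c$ also vanishes on $\mathfrak l$, it vanishes on $\mathfrak n_i$.

**Step 2. The cocycle $c$ takes values in $N^2$, and in $N^1$ if $m\ge2$.**

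By Step 1 and the cocycle identity, the map $\mathfrak m\to N/N^1$ induced by $c$ is $\mathfrak n_i$-equivariant. A nonzero $\mathfrak n_i$-invariant weight vector in a finite-dimensional $\mathfrak k$-module has dominant weight. Apply this, with (F), first to $\mathfrak m^*\otimes(N/N^2)$ and then to $\mathfrak m^*\otimes(N^2/N^1)$.

**Step 3. If $m=1$, then $c$ is a coboundary.**

Here $\mathfrak kv_i=\mathbb Cv_i\oplus\mathbb Cf_\alpha v_i$. As an $\mathfrak n$-module, this is the two-dimensional $\mathfrak p_\alpha$-module of highest weight $\omega_\alpha$. Degree $\gamma$ corresponds to the weight $\omega_\alpha-\gamma$, on which $\alpha^\vee$ takes the value $-1$. By (K3) and (3), $H^1(N^2)_\gamma=0$.

**Step 4. If $m\ge2$, then $c$ is a coboundary.**

Suppose $c\ne0$, and let $\delta$ be any simple root with $c(e_\delta)\ne0$. Then $\delta\notin S^p$, and $\gamma-\delta$ is a degree of $W$. So
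$$\gamma-\delta\in\mathbb NS_i,\qquad\operatorname{ht}\gamma\le2\operatorname{ht}\mu+1.$$
As $\gamma$ is a sum of at least two elements of $\Sigma$, one of them, say $\sigma$, lies in $\mathbb NS_i$. By (I), $\sigma$ is $\mu$ or $2\mu$, and no other element of $\Sigma$ has $m_i>0$. Since $m\ge2$, it follows that $\gamma-2\mu\in\mathbb N\Sigma$. This element has height at most one, so $\gamma=2\mu$ by Lemma 2.

Since $\gamma\notin\Sigma$, (2) gives $\lambda_i=\omega_\alpha$. Hence $\delta\in S_i\setminus S^p=\{\alpha\}$.

Represent $c(e_\alpha)$ by a vector of $W$ of $\mathfrak k$-weight $\alpha-\mu$. Its $\alpha^\vee$-weight is $1$, so it equals $e_\alpha y$ for some $y\in W$ of weight $-\mu$. As in Lemma 1, $y$ is a lowest weight vector. It is therefore killed by $\mathfrak l$, and it is also killed by $\mathfrak m$. So $c$ agrees with the coboundary of $[y]$ on all simple root vectors, and hence on $\mathfrak n$.

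This proves the Proposition. ∎

## 6. Proof of the Theorem

Regard a solution over $R$ as a $T_{\rm ad}$-equivariant map $x:\mathbb C^\Sigma\to V$. For every $t$, the groups $T_0$ and $L$ fix $x(t)$, and $\mathfrak gx(t)=\mathfrak b^-x(t)$. Hence
$$B^-x(t)\text{ is dense in }Gx(t).\tag{4}$$
Let $\eta_i\in V_i^*$ be the coefficient of $v_i$, so that $\eta_i(x(t))=1$. For $\lambda\in\Gamma$, put $\eta^\lambda=\prod\eta_i^{m_i(\lambda)}$.

### The flat family

Let $\mathfrak X\subset V\times\mathbb C^\Sigma$ be the closure of $\{(gx(t),t)\}$. Let $F\in\mathbb C[\mathfrak X]$ be a lowest weight vector, of weight $-\lambda$. By (4), $F$ is determined by the polynomial $F(x(t),t)$, which is therefore nonzero. Since $T_0$ fixes $x(t)$, we get $\lambda\in\mathbb Z\Gamma\cap\Lambda^+=\Gamma$. Hence $F=F(x(t),t)\,\eta^\lambda$, and
$$\mathbb C[\mathfrak X]\cong\bigoplus_{\lambda\in\Gamma}R\otimes V(\lambda)^*.$$

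The same argument at a fixed $t$ gives $\mathbb C[X_t]\cong\bigoplus_{\lambda\in\Gamma}V(\lambda)^*$. So $X_t$ is the scheme-theoretic fibre. Its lowest weight vectors span the polynomial ring $\mathbb C[\eta_1,\dots,\eta_s]$, so $X_t$ is normal [AB, §1.1], and it is spherical by (4). By (H1) we obtain an equivariant morphism
$$\pi:\mathbb C^\Sigma\to\mathrm{Hilb}_0.$$

Pull the family back along $z\mapsto(z^{2\operatorname{ht}\sigma}t_\sigma)_\sigma$. The result is a flat $G\times\mathbb G_m$-equivariant family over $\mathbb A^1$. Its coordinate ring is the Rees algebra of a $G$-stable filtration of $\mathbb C[X_t]$ with associated graded algebra $\mathbb C[X_0]$.

### Parts 1 and 2

The composite of $d\pi_0$ with the injection (H2) sends $\partial/\partial t_\sigma$ to $[x_\sigma]$. So both maps are bijective. With Lemma 3 and the Proposition, this proves part 1.

Since its source is smooth and $d\pi_0$ is bijective, $\pi$ induces an isomorphism of completed local rings at $0$. Every $T_{\rm ad}$-orbit closure in $\mathbb C^\Sigma$ contains $0$, so $\pi$ is étale everywhere. Its image is open, is $T_{\rm ad}$-stable and contains $X_0$. By (H3), $\pi$ is surjective.

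Since $\pi$ is étale, the pairs $t\neq t'$ with $\pi(t)=\pi(t')$ form a closed subset of $\mathbb C^\Sigma\times\mathbb C^\Sigma$. This subset is $T_{\rm ad}$-stable and avoids the origin, so it is empty. Thus $\pi$ is an isomorphism, which proves part 2.

### Part 3

Let $\mathbb P^\circ\subset\mathbb P$ be the affine space on which all $\eta_i$ are nonzero. Every $G$-orbit in $\mathbb P$ meets $\mathbb P^\circ$, because $G$ is connected and the $V_i$ are simple.

Let $U_P^-$ be the unipotent radical of the parabolic opposite to $P$, and consider
$$U_P^-\times\mathbb C^\Sigma\to\mathbb P^\circ,\qquad(u,t)\mapsto u[x(t)].$$
This is a homogeneous map between affine spaces that are positively graded by height. Its differential at the origin is injective, since the $x_\sigma$ are independent modulo $\mathfrak gv$. By the graded Nakayama lemma, it is a closed immersion. Call its image $X^\circ$.

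Since $\Sigma$ is linearly independent and $L$ fixes $x(t)$, the $B^-$-orbits in $X^\circ$ are the sets
$$O_I=\{(u,t):t_\sigma=0\iff\sigma\in I\},\qquad I\subset\Sigma.$$
By (4), their closures in $\mathbb P$ are $G$-stable. In particular, $X=\overline{O_\emptyset}$ and $X\cap\mathbb P^\circ=X^\circ$.

The translates of $X^\circ$ cover $X$. So $X$ is smooth, and the $G$-stable prime divisors $D_\sigma=\overline{O_{\{\sigma\}}}$ are smooth with normal crossings. Two points lying on the same divisors $D_\sigma$ can be moved into the same $O_I$, so they lie in the same $G$-orbit. The complement of these divisors is the open orbit, and their intersection is $G[v]=G/P$.

Thus $X$ is wonderful. The normal space to $G/P$ at $[v]$ has basis $[x_\sigma]$, with $T$-weights $-\sigma$, so the spherical roots are $\Sigma$. Finally, $\overline{O_{\Sigma\setminus\{\sigma\}}}$ is wonderful of rank one with spherical root $\sigma$. ∎
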